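# Optimal Use of External Total Effect Information in Mediation Analysis with Any Number of Mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies that measure a panel of omics mediators are usually small, while the total effect of the exposure has often been estimated precisely elsewhere. Boss et al. (2023) computed what constrained maximum likelihood gains from such an estimate when the number of mediators $p$ is fixed. We determine the largest gain available to any estimator in their model. For any $p$, and under arbitrary restrictions on the mediator covariance and the mediator–outcome coefficients, the local minimax risk for a natural effect separates into two parts: the risk when the total effect is known, and an explicit multiple of the risk of estimating the total effect. When the covariance is unknown and the ratio of $p$ to the sample size tends to $\gamma$, we find the exact constant. It is finite if and only if $\gamma<1$, and a closed-form estimator then attains it. For $\gamma>0$, constrained maximum likelihood misses the bound even if the external estimate is exact. For the indirect effect it is then worse than ignoring the external study precisely when the partial $R^2$ of the mediators is below $\gamma/(1+\gamma)$. We also find the optimal trade-off between efficiency and robustness to incongenial external information.

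## 1. Introduction

Mediation analysis splits the total effect (TE) of an exposure into a natural indirect effect (NIE), which passes through measured mediators, and a natural direct effect (NDE). Mediators are expensive to measure. A small internal study with mediator data therefore often coexists with a much larger external study that reports only the TE.

Boss et al. (2023) proposed imposing the external estimate as a constraint on the internal likelihood. Their main result (Theorem 2, compared with Theorem 1) expresses the variance reduction through the partial $R^2$ of the mediators. It concerns one estimator, a fixed number of mediators and an external estimate with negligible error, and it excludes the point where both coefficient vectors vanish. Yet their simulations use 50 mediators with as few as 200 participants, and omics panels can be far larger. We ask how much the external estimate is worth in such settings, and which estimator realizes that value.

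In fixed dimension, data integration is well understood. Chatterjee et al. (2016) and Zhang et al. (2020) developed likelihood methods, Derkach et al. (2024) combined incomplete data sets for mediation analysis, and Hu et al. (2022) derived a general efficiency bound. Our formula has the form of their bound when $p$ is fixed. Bickel (1984) and Armstrong et al. (2023) studied the combination of an unbiased and a possibly biased normal estimate. With many mediators and no external data, Zhou et al. (2020) obtained limit laws under sparsity, and Lahiry et al. (2026) did so in proportional dimension with known mediator covariance. The variance inflation of least squares with many regressors is classical (Huber, 1973). For unknown covariance in high-dimensional regression, Verzelen and Gassiat (2018) and Lu (2026) study rates of estimation. We know of no earlier exact bound for mediation with external information when $p$ grows with the sample size.

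We make four contributions. First, we show that the optimal gain does not depend on the number of mediators or on structural assumptions about their covariance and their effects on the outcome. Second, we compute the exact local minimax risk under unknown covariance, for every limiting ratio of dimension to sample size and every external precision, and we attain it whenever it is finite. Third, we show when the hard constraint is inefficient or harmful, and give limit laws that do not require normal errors. Lastly, we reduce the optimal handling of incongenial information to the estimation of a single normal mean.

Section 2 defines the model and the estimators, and Section 3 states the results. Section 4 evaluates them numerically, and Section 5 discusses their limits. The appendices contain the proofs.

## 2. Methods

### 2.1 Notation and Model Specifications

The internal study has an outcome $Y\in\mathbb R^n$, an exposure $A\in\mathbb R^n$, mediators $M\in\mathbb R^{n\times p}$ and a confounder matrix $C$ of rank $p_c$. Conditionally on $(A,C)$,
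$$
M=A\alpha^\top+C\alpha_c^\top+E,\qquad Y=A\beta_a+M\beta+C\beta_c+e. \tag{1}
$$
The rows of $E$ are independent $N(0,\Sigma)$ with $\Sigma\succ0$, and $e\sim N(0,\sigma_e^2I)$ is independent of $E$, with $\sigma_e^2>0$. Under the identification assumptions of Boss et al. (2023, Section 2.2), $\mathrm{NDE}=\beta_a$ and $\mathrm{NIE}=\alpha^\top\beta$. The TE is their sum $\theta$.

Put $N=n-p_c$, and let $a$ be the residual of $A$ on $C$. We choose the unit of exposure so that $\|a\|^2=N$, which corresponds to $\sigma_a^2=1$ in Boss et al. Define
$$
\sigma_t^2=\sigma_e^2+\beta^\top\Sigma\beta,\qquad R^2=\beta^\top\Sigma\beta/\sigma_t^2,\qquad \Delta=\alpha^\top\Sigma^{-1}\alpha .
$$
We treat both effects at once by writing
$$
(\tau,\lambda)=(\mathrm{NIE},R^2)\quad\text{or}\quad(\tau,\lambda)=(\mathrm{NDE},1-R^2).
$$

The external estimate is independent of the internal data, and
$$
\hat\theta_E\sim N(\theta+b/\sqrt N,\ \kappa/N).
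$$
Here $\kappa\in[0,\infty)$ is known. The information is congenial if $b=0$, and the main theorem of Boss et al. corresponds to $b=\kappa=0$. Set
$$
s^2=\sigma_t^2+\kappa,\qquad w=\sigma_t^2/s^2 .
$$

### 2.2 Isolating the Total Effect

Let $\Omega$ be the covariance matrix of a row of $(M,Y)$. Put $k=\Sigma\beta/\sigma_t^2$, $\zeta=\alpha-k\theta$ and $\phi=(\zeta,\Omega)$. In an orthonormal basis of the orthogonal complement of the columns of $C$, the data consist of $N$ rows satisfying
$$
Y\sim N(a\theta,\sigma_t^2I),\qquad M=a\zeta^\top+Yk^\top+F. \tag{2}
$$
The matrix $F$ is independent of $Y$ and has independent $N(0,\Sigma-\sigma_t^2kk^\top)$ rows. Since $\mathrm{NIE}=\zeta^\top\beta+R^2\theta$,
$$
\tau(\theta',\phi)-\tau(\theta,\phi)=\lambda(\theta'-\theta). \tag{3}
$$

The confounder coefficients are unrestricted throughout, so the other $p_c$ rows have free means. On a bounded parameter set, independent $N(0,cI-\Omega)$ priors on these means, with $c$ large, make those rows $N(0,cI)$. They therefore cannot lower a worst-case risk, and we work with (2) when studying risks.

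### 2.3 The Unconstrained and Hard Constraint Estimators

Suppose $N\ge p+3$. Regress $(M,Y)$ on $(A,C)$. Let $(\hat\alpha,\hat\theta)$ be the coefficients of $A$, and let $W$ be the residual cross-product matrix, with blocks $W_{mm},W_{my},W_{yy}$. Put
$$
\hat\beta=W_{mm}^{-1}W_{my},\qquad \hat R^2=W_{my}^\top\hat\beta/W_{yy},\qquad D=\sqrt N(\hat\theta_E-\hat\theta).
$$
The unconstrained estimators $\hat\tau^U$ are $\hat\alpha^\top\hat\beta$ for the NIE and $\hat\theta-\hat\alpha^\top\hat\beta$ for the NDE.

The hard constraint estimators $\hat\tau^H$ maximize the likelihood subject to $\theta=\hat\theta_E$. Boss et al. compute them iteratively. Appendix A shows that, with $x=D^2/W_{yy}$,
$$
\widehat{\mathrm{NIE}}{}^H=\frac{1+x}{1+x\hat R^2}\Big\{\hat\alpha^\top\hat\beta+\hat R^2(\hat\theta_E-\hat\theta)\Big\},\qquad
\widehat{\mathrm{NDE}}{}^H=\hat\theta_E-\widehat{\mathrm{NIE}}{}^H. \tag{4}
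$$
Thus the constraint assigns a fraction of about $\hat R^2$ of the discrepancy between the studies to the NIE. With many mediators, $\hat R^2$ overestimates $R^2$.

### 2.4 The Adjusted Estimator

We use the adjusted $R^2$ instead. Let
$$
\hat\sigma_t^2=\frac{W_{yy}}{N-1},\qquad \hat\sigma_e^2=\frac{W_{yy}(1-\hat R^2)}{N-p-1},\qquad \tilde R^2=\max\{0,\,1-\hat\sigma_e^2/\hat\sigma_t^2\}.
$$
Obtain $\tilde\lambda,\hat s,\hat w$ by substituting $\tilde R^2$ and $\hat\sigma_t^2$ into $\lambda,s,w$. For a function $\delta:\mathbb R\to\mathbb R$, define
$$
\hat\tau_\delta=\hat\tau^U+N^{-1/2}\,\tilde\lambda\hat w\,\{D-\hat s\,\delta(D/\hat s)\}. \tag{5}
$$
The function $\delta$ estimates the standardized bias $b/s$. For congenial information we take $\delta=0$, which gives
$$
\hat\tau_0=\hat\tau^U+\tilde\lambda\hat w(\hat\theta_E-\hat\theta).
$$
With $Z\sim N(0,1)$, write
$$
r_\delta(z)=\mathbb E\{\delta(z+Z)-z\}^2,\qquad T_\delta(b)=\sigma_t^2\{1-w+w\,r_\delta(b/s)\}.
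$$
The quantity $T_\delta(b)$ is the normalized risk of the corresponding estimator of the TE when $\sigma_t^2$ is known.

## 3. Asymptotic Efficiency Results

Limits are taken as $N\to\infty$ with $\kappa$ fixed, and infima are over all estimators. All proofs are in Appendix B.

### 3.1 The Optimal Gain in Any Dimension

Let $p=p_N$ be arbitrary, and let $\Theta$ be a compact interval with nonempty interior. For each $N$, let $\Phi_N$ be a bounded set of values of $\phi$. We assume only that

- $\zeta^\top\beta$ is bounded on $\Phi_N$, uniformly in $N$;
- $(R^2,\sigma_t^2)$ converges uniformly on $\Phi_N$ to a constant limit with $\sigma_t^2>0$.

The second condition localizes the two numbers that determine the gain. Otherwise $\Phi_N$ may encode any prior knowledge, such as sparse $\beta$ or known $\Sigma$.

For $b=0$, define
$$
\mathcal M_N=\inf_{\hat\tau}\ \sup_{\Theta\times\Phi_N}N\,\mathbb E(\hat\tau-\tau)^2 .
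$$
Let $\mathcal K_N^\pm$ be the same quantity when $\theta$ is revealed to the statistician and model (2) has $N_\pm=N\pm\lceil N^{2/3}\rceil$ rows, with $\|a\|^2=N_\pm$. These benchmarks are the same for the NDE and the NIE.

**Theorem 1.** *With $\lambda,w,\sigma_t^2$ at their limiting values,*
$$
\{1-o(1)\}\mathcal K_N^+-o(1)\ \le\ \mathcal M_N-\lambda^2\sigma_t^2(1-w)\ \le\ \{1+o(1)\}\mathcal K_N^-+o(1).
$$
*Without external information, the same holds with $w=0$.*

Whenever $\mathcal K_N^+$ and $\mathcal K_N^-$ have a common finite limit, external information therefore lowers the limiting minimax risk by exactly
$$
w\sigma_t^2R^4\ \text{ for the NIE},\qquad w\sigma_t^2(1-R^2)^2\ \text{ for the NDE}.
$$
This remains true when $p$ is much larger than $N$. The proof transforms the internal sample into a slightly smaller one whose TE equals a nearby value of our choice.

### 3.2 The Exact Efficiency Bound with Unknown Covariance

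We first give the risk of (5) at every parameter value and every $N\ge p+3$. Let
$$
V_{0,N}=\sigma_e^2\Big(R^2+\frac{N\Delta+p}{N-p-2}\Big).
$$

**Theorem 2.** *Suppose $\psi(z)=z-\delta(z)$ is $L$-Lipschitz and $|\psi(0)|\le L$. Then*
$$
\Big|\{N\,\mathbb E(\hat\tau_\delta-\tau)^2\}^{1/2}-\{V_{0,N}+\lambda^2T_\delta(b)\}^{1/2}\Big|\le\frac{9L(3s+2|b|)}{\sqrt{N-p-1}} .
$$
*If $b=0$, then $\hat\tau_0$ is exactly unbiased.*

Now let $p/N\to\gamma\in[0,\infty]$. Take any sequence of parameter points $(\theta_0,\alpha_0,\Omega_0)$ at which the scalars $\theta,\sigma_e^2,R^2,\Delta$ and $\alpha^\top\beta$ do not depend on $N$. The case $\alpha_0=\beta_0=0$ is allowed. For $0<\epsilon<1$, consider the neighbourhood
$$
\mathcal B_\epsilon=\Big\{|\theta-\theta_0|\le\epsilon,\ \ \|\Sigma_0^{-1/2}(\alpha-\alpha_0)\|\le\epsilon,\ \ \|\Omega_0^{-1/2}\Omega\Omega_0^{-1/2}-I\|_F\le\epsilon\Big\}.
$$
The local risk of an estimator sequence is
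$$
\mathcal R(b;\hat\tau)=\lim_{\epsilon\downarrow0}\ \limsup_N\ \sup_{\mathcal B_\epsilon}N\,\mathbb E_b(\hat\tau-\tau)^2 .
$$
With all scalars evaluated at the centre, set
$$
V_0=\sigma_e^2\Big(R^2+\frac{\Delta+\gamma}{1-\gamma}\Big)\ \text{ if }\gamma<1,\qquad V_0=\infty\ \text{ if }\gamma\ge1,
$$
and
$$
V=V_0+\lambda^2\sigma_t^2(1-w). \tag{6}
$$

**Theorem 3.** *Let $b=0$. For every $\epsilon\in(0,1)$,*
$$
\liminf_N\ \inf_{\hat\tau}\ \sup_{\mathcal B_\epsilon}N\,\mathbb E(\hat\tau-\tau)^2\ \ge\ V .
$$
*If $\gamma<1$, then $\mathcal R(0;\hat\tau_0)=V$.*

At $\gamma=\kappa=0$, formula (6) reduces to $\sigma_e^2(R^2+\Delta)$, the variance in Theorem 2 of Boss et al. For $\gamma>0$, no regularization removes the factor $1/(1-\gamma)$, even if $\Sigma$ is known up to an arbitrarily small fixed relative Frobenius error. For $\gamma\ge1$, the rate $1/N$ for the mean squared error is unattainable on these neighbourhoods, even when the TE is known.

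### 3.3 Asymptotic Distributions and the Loss from a Hard Constraint

The limit laws do not need normality. Let $\tilde a$ be the residual of $A$ on $(C,M)$, and consider the following alternative to normal errors in (1).

**Condition C.** The rows $E_i$ are i.i.d. with mean zero and covariance $\Sigma$. The $e_i$ are i.i.d. with mean zero and variance $\sigma_e^2$, and are independent of $E$. The fourth moments of $E_i^\top\beta$ and $e_i$ are uniformly bounded. The matrix $(A,C,M)$ has full column rank with probability tending to one, and
$$
\max_i a_i^2/N\to0,\qquad \max_i\tilde a_i^2/N\to_p0,\qquad N/\|\tilde a\|^2\to_p\omega
$$
for a finite constant $\omega$.

Under Condition C, put $V_0=\sigma_e^2(R^2+\omega-1)$ in (6). For normal mediators $\omega=(1+\Delta)/(1-\gamma)$, so the two definitions agree.

**Theorem 4.** *Let $p/N\to\gamma<1$, with $\sigma_e^2,R^2,\Delta$ fixed. Assume normal errors or Condition C. Of the independent external estimate, assume only that $\sqrt N(\hat\theta_E-\theta)\to_dN(0,\kappa)$. Then*
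$$
\begin{aligned}
\sqrt N(\hat\tau_0-\tau)&\to_dN(0,\ V),\\
\sqrt N(\hat\tau^U-\tau)&\to_dN(0,\ V+w\lambda^2\sigma_t^2),\\
\sqrt N(\hat\tau^H-\tau)&\to_dN\big(0,\ V+s^2(\lambda_*-w\lambda)^2\big),
\end{aligned}
$$
*where $\lambda_*=R^2+\gamma(1-R^2)$ for the NIE and $\lambda_*=(1-\gamma)(1-R^2)$ for the NDE. Moreover,*
$$
\hat V=\hat\sigma_e^2\big(\tilde R^2+N/\|\tilde a\|^2-1\big)+\tilde\lambda^2\hat\sigma_t^2(1-\hat w)\to_pV .
$$

Wald intervals based on $\hat\tau_0$ and $\hat V/N$ are therefore asymptotically valid whenever $V>0$. In the normal model with $\gamma>0$, this includes $\alpha=\beta=0$, so no preliminary test is needed.

When $\kappa=0$, the hard constraint has excess variance $\gamma^2(1-R^2)^2\sigma_t^2$ for both effects. It is then efficient if and only if $\gamma=0$. For the NIE, it is worse than the unconstrained estimator if and only if
$$
R^2<\frac{\gamma}{1+\gamma}. \tag{7}
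$$

### 3.4 Robustness to Incongenial External Information

The next result applies to every estimator, including soft constraint and empirical Bayes estimators.

**Theorem 5.** *In the setting of Theorem 3, let $\gamma<1$.*

*(a) For every Lipschitz $\delta$ and every $b$, $\ \mathcal R(b;\hat\tau_\delta)=V_0+\lambda^2T_\delta(b)$.*

*(b) For every estimator sequence $\hat\tau$, there is a measurable $\delta$ such that*
$$
\mathcal R(b;\hat\tau)\ge V_0+\lambda^2T_\delta(b)\quad\text{for all }b\in\mathbb R .
$$

Armstrong et al. (2023) reduce minimax problems for two normal estimates to the choice of such a function $\delta$. Theorem 5 shows that the full high-dimensional sample offers nothing further.

For example, let $\rho(c)$ be the minimax risk for a unit-variance normal mean in $[-c,c]$. The minimax rule is a posterior mean for a prior on that interval (see Casella and Strawderman, 1981). Its derivative is a bounded posterior variance, so it is Lipschitz. Hence
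$$
\inf_{\hat\tau}\ \sup_{|b|\le B}\mathcal R(b;\hat\tau)=V+w\lambda^2\sigma_t^2\,\rho(B/s).
$$
The choice $\delta(z)=z$ gives $\hat\tau^U$, and it is admissible for a normal mean. Any estimator that improves on $\hat\tau^U$ at $b=0$ must therefore be worse at some other $b$.

## 4. Numerical Illustration

The table evaluates the asymptotic variances at $\gamma=0.25$, $\Delta=0.3$, $\kappa=0$ and $\sigma_t^2=1$. The entries are computed from the formulas, not simulated. The second, fifth and sixth columns apply to both effects.

| $R^2$ | Fixed-$p$ formula | Unconstrained NDE | Unconstrained NIE | Hard constraint | Adjusted (optimal) |
|---|---|---|---|---|---|
| 0.1 | 0.360 | 1.560 | 0.760 | 0.801 | 0.750 |
| 0.2 | 0.400 | 1.387 | 0.787 | 0.787 | 0.747 |
| 0.5 | 0.400 | 0.867 | 0.867 | 0.632 | 0.617 |
| 0.8 | 0.220 | 0.347 | 0.947 | 0.309 | 0.307 |

For the simulations of Boss et al. with $n=200$ and $p=50$, the threshold in (7) is about $0.2$. In a setting with $R^2=0.2$, they report that the unconstrained NIE estimator had a root mean squared error 0.3% below that of the hard constraint. This near tie is consistent with (7).

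## 5. Discussion

The optimal variance reduction from an external TE estimate depends only on $R^2$, $\sigma_t^2$ and the external precision. The number of mediators affects the remaining variance, and it affects whether a particular estimator realizes the reduction. With unknown covariance and $\gamma<1$, two least squares fits and the adjusted $R^2$ suffice.

Several questions remain. We have not determined the best rate when $\gamma\ge1$, nor evaluated $\mathcal K_N^\pm$ for particular structured models. Theorem 4 gives no confidence interval when $V=0$, as happens for the NIE at $\gamma=0$ and $\alpha=\beta=0$. Exposure–mediator interactions and non-continuous outcomes lie outside model (1).

## Appendix A. Closed Form of the Hard Constraint Estimator

The likelihood factors into the regressions $Y\mid A,C$ and $M\mid Y,A,C$, whose parameters vary independently. The constraint involves only the first, and raises its residual sum of squares to $(1+x)W_{yy}$. The second has fitted slope $\hat k=W_{my}/W_{yy}$ on $Y$ and residual cross-product $W_{mm}-W_{yy}\hat k\hat k^\top$. Returning to the original parameters gives
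$$
\hat\alpha^H=\hat\alpha+\hat k(\hat\theta_E-\hat\theta),\qquad
\hat\beta^H=(W_{mm}+xW_{yy}\hat k\hat k^\top)^{-1}(1+x)W_{my}=\frac{1+x}{1+x\hat R^2}\hat\beta .
$$
Since $\hat k^\top\hat\beta=\hat R^2$, this proves (4).

## Appendix B. Proofs

### Proof of Theorem 1

The rotation in the following lemma is the one underlying the comparison of linear normal experiments by Hansen and Torgersen (1974).

**Lemma 1.** *Let $(N_1,N_2)$ be $(N,N_-)$ or $(N_+,N)$. Take a sample of size $N_1$ from (2), with parameter $(\theta,\phi)\in\Theta\times\Phi_N$. Let $\theta'$ be a function of $\hat\theta$ and of auxiliary variables independent of the sample. There is a procedure, not depending on the parameter, that returns either "failure" or a sample of size $N_2$, with these properties.*

1. *Except on failure, the output equals an ideal sample whose conditional law, given $\hat\theta$ and the auxiliary variables, is (2) with parameter $(\theta',\phi)$.*
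2. *The failure probability is at most $\mathbb P(|\theta'-\theta|>N^{-2/5})+o(1/N)$, uniformly in the parameter.*

*Proof.* Rotate so that $a$ is $\sqrt{N_1}$ times the last coordinate vector. Then $Y_1,\dots,Y_{N_2}$ are independent $N(0,\sigma_t^2)$ and are independent of $\hat\theta$. Fix $a'\in\mathbb R^{N_2}$ with $\|a'\|^2=N_2$, and put
$$
Y'=a'\theta'+(Y_1,\dots,Y_{N_2})^\top,\qquad X=(a,Y),\qquad X'=(a',Y').
$$
Declare failure unless $X'^\top X'\preceq X^\top X$.

On success, append to $X'$ the two rows of $(X^\top X-X'^\top X')^{1/2}$, followed by zero rows, to obtain an $N_1\times2$ matrix. It has the same Gram matrix as $X$, so it equals $OX$ for an orthogonal matrix $O$ chosen measurably from $(X,X')$. Let $M'$ be the first $N_2$ rows of
$$
OM=OX(\zeta,k)^\top+OF .
$$
Given $Y$ and the auxiliary variables, $OF$ has the law of $F$. Thus $M'$ has the conditional law required by (2). On failure, define the ideal $M'$ by a fresh draw from that law. This proves property 1.

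The failure event is unchanged if we replace $Y$ by $(Y-a\theta)/\sigma_t$ and $Y'$ by $(Y'-a'\theta)/\sigma_t$. If $|\theta'-\theta|\le N^{-2/5}$, the two Gram matrices then equal $N_1I+O(N^{3/5})$ and $N_2I+O(N^{3/5})$, outside an event of probability $O(e^{-cN^{1/5}})$. This follows from normal and chi-squared tail bounds. Since $N_1-N_2\ge N^{2/3}$, property 2 follows. ∎

In both reductions below, the estimator returns $0$ on failure. The effects are bounded and the failure probability is $o(1/N)$, so this adds $o(1)$ to the normalized risk. We may therefore calculate with the ideal sample. Randomization can be removed by conditional expectation. In this proof, a subscript $0$ denotes a limiting value.

*Upper bound.* Choose $L_N\to\infty$ with $L_N\le\log N$ and $L_N\sup_{\Phi_N}|\lambda-\lambda_0|\to0$. With an independent $Z\sim N(0,1)$, put
$$
\bar\theta=\hat\theta+w_0(\hat\theta_E-\hat\theta),\qquad \theta''=\hat\theta+L_NZ/\sqrt N .
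$$
Let $\theta'$ be the point of $\Theta$ nearest to $\theta''$. Lemma 1 produces a sample of size $N_-$ whose TE $\theta'$ is known. Apply to it an estimator $\hat\tau^*$ whose normalized worst-case risk is at most $\mathcal K_N^-+o(1)$, and return
$$
\hat\tau=\hat\tau^*+\lambda_0(\bar\theta-\theta').
$$
With $B=\hat\tau^*-\tau(\theta',\phi)$, equation (3) gives
$$
\hat\tau-\tau=B+\lambda_0(\bar\theta-\theta)+(\lambda-\lambda_0)(\theta'-\theta).
$$
Uniformly in the parameter, the last term is $o(N^{-1/2})$ in $L^2$, $N\mathbb EB^2\le\mathcal K_N^-+o(1)$, and $N\mathbb E(\bar\theta-\theta)^2\to\sigma_{t0}^2(1-w_0)$.

The conditional mean of $B$ given $(\hat\theta,\hat\theta_E,Z)$ is a function of $\theta''$. Since $(\bar\theta,\theta'')$ is jointly normal,
$$
|\mathbb EB(\bar\theta-\theta)|\le\|B\|_2\,\|\mathbb E(\bar\theta-\theta\mid\theta'')\|_2\le\|B\|_2\frac{\sigma_t^2}{L_N\sqrt N}.
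$$
This proves the upper bound.

*Lower bound.* We prove a stronger statement, which is needed for Theorem 5. For any estimator sequence, let $\mathcal R_N(b)=\sup_{\Theta\times\Phi_N}N\mathbb E_b(\hat\tau-\tau)^2$. We claim that, for every finitely supported distribution $\Pi$,
$$
\int\mathcal R_N\,d\Pi\ \ge\ \{1-o(1)\}\mathcal K_N^++\lambda_0^2\inf_\delta\int T_\delta\,d\Pi-o(1), \tag{8}
$$
with $T_\delta$ evaluated at $\sigma_{t0}^2$. The point mass at $0$ gives the lower bound of the theorem.

Suppose we hold a sample of size $N_+$ with known TE $\theta_1\in\Theta$. Fix $\Lambda,L>0$. Let $\theta_2$ be the point nearest to $\theta_1$ for which $\theta_2\pm L/\sqrt N\in\Theta$. Independently draw $b\sim\Pi$ and $h\sim N(0,\Lambda)$ conditioned on $|h|\le L$, and set $\theta'=\theta_2+h/\sqrt N$. Use Lemma 1 to produce a sample of size $N$ with parameter $(\theta',\phi)$. Simulate the corresponding external estimate, and compute $\hat\tau$.

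Let $m_\phi$ be the posterior mean of $\theta'$ given these simulated data, with $\phi$ treated as known. By (3) and orthogonality,
$$
\mathbb E\{\hat\tau-\tau(\theta',\phi)\}^2=\mathbb E\{\hat\tau-\lambda(m_\phi-\theta_1)-\tau(\theta_1,\phi)\}^2+\lambda^2\,\mathbb E(\theta'-m_\phi)^2. \tag{9}
$$
In (2), the law of $M$ given $Y$ is free of the TE. The posterior is therefore the one obtained from the two observations
$$
X_1=h+\sigma_tZ_1,\qquad X_2=h+b+\sqrt\kappa Z_2,
$$
where $Z_1,Z_2$ are independent standard normals. It depends on $\phi$ only through $\sigma_t^2$.

Let $m_0$ be the posterior mean computed with $\sigma_{t0}^2$, and let $v_{\Lambda,L}$ be the Bayes risk for $h$ at $\sigma_{t0}^2$. Replacing $\sigma_t^2$ by $\sigma_{t0}^2$ reweights the posterior by a factor $\exp\{o(1)(|X_1|+L)^2\}$, and $|h|\le L$. Hence, uniformly,
$$
\sqrt N\|m_\phi-m_0\|_2\to0,\qquad N\mathbb E(\theta'-m_\phi)^2\to v_{\Lambda,L}.
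$$
Now $\hat\tau-\lambda_0(m_0-\theta_1)$ is an estimator in the problem defining $\mathcal K_N^+$. It differs from $\hat\tau-\lambda(m_\phi-\theta_1)$ by $o(N^{-1/2})$ in $L^2$. Taking the supremum over $(\theta_1,\phi)$ in (9) gives (8) with $v_{\Lambda,L}$ in place of the infimum.

By Fatou's lemma, $\liminf_{L\to\infty}v_{\Lambda,L}$ is at least the Bayes risk $v_\Lambda$ under the untruncated prior. Under that prior, $h'=h-\mathbb E(h\mid X_1)$ is independent of $X_1$ and is normal with variance $t_\Lambda=\sigma_{t0}^2\Lambda/(\sigma_{t0}^2+\Lambda)$. Put $\xi=h'+\sqrt\kappa Z_2$ and $w_\Lambda=t_\Lambda/(t_\Lambda+\kappa)$. Given $X_1$, observing $X_2$ amounts to observing $b+\xi$, and $h'-w_\Lambda\xi$ is independent of $(b,\xi)$. Thus
$$
v_\Lambda=t_\Lambda(1-w_\Lambda)+w_\Lambda^2\,\mathbb E\operatorname{Var}(b\mid b+\xi)\ \longrightarrow\ \inf_\delta\int T_\delta\,d\Pi
$$
as $\Lambda\to\infty$, where we used $w^2s^2=w\sigma_t^2$. This proves (8).

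Without external information, omit $X_2$ and set $w_0=w_\Lambda=0$ in both parts. ∎

### Proof of Theorem 2

The pair $(\hat\alpha,\hat\theta)$ is normal with covariance $\Omega/N$. It is independent of $W$, which is Wishart with $N-1$ degrees of freedom. In particular, $\mathbb E\hat\beta=\beta$ and $\operatorname{Cov}(\hat\beta)=\sigma_e^2\Sigma^{-1}/(N-p-2)$. Put
$$
U=\sqrt N\{\hat\alpha^\top\hat\beta-\alpha^\top\beta-R^2(\hat\theta-\theta)\}.
$$
With the plus sign for the NIE and the minus sign for the NDE,
$$
\sqrt N(\hat\tau^U-\tau)=\pm U+\lambda\sqrt N(\hat\theta-\theta). \tag{10}
$$
Since $\mathbb E(\hat\alpha\mid\hat\theta)=\alpha+k(\hat\theta-\theta)$ and $k^\top\beta=R^2$, we have $\mathbb E(U\mid\hat\theta,\hat\theta_E)=0$. Therefore
$$
\mathbb EU^2=N\operatorname{Var}(\hat\alpha^\top\hat\beta)-R^4\sigma_t^2
=R^2\sigma_t^2+\sigma_e^2\frac{N\Delta+p}{N-p-2}-R^4\sigma_t^2=V_{0,N}.
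$$

First use the true $\lambda,w,s$ in (5), and put $z=D/s\sim N(b/s,1)$. The normalized error is
$$
\pm U+\lambda\{\sqrt N(\hat\theta-\theta)+w(D-b)\}-\lambda ws\{\delta(z)-b/s\}.
$$
The first expression in braces is centred, has variance $\sigma_t^2(1-w)$, and is independent of $D$. The mean square of the error is thus exactly $V_{0,N}+\lambda^2T_\delta(b)$.

Next put $\epsilon_t=|\hat\sigma_t^2/\sigma_t^2-1|$ and $\epsilon_e=|\hat\sigma_e^2/\sigma_e^2-1|$. Then
$$
|\hat s-s|\le s\epsilon_t,\qquad|\hat w-w|\le\epsilon_t,\qquad|\tilde\lambda-\lambda|\le2(\epsilon_t+\epsilon_e).
$$
The last inequality is direct if $\epsilon_t\le1/2$ and trivial otherwise. The assumptions on $\psi$ give
$$
|\psi(z)|\le L(1+|z|),\qquad |\hat s\psi(D/\hat s)-s\psi(z)|\le L|\hat s-s|(1+2|z|).
$$
Estimating $\lambda,w,s$ therefore changes the normalized error by at most $Ls(1+2|z|)(4\epsilon_t+2\epsilon_e)$. The variables $\epsilon_t,\epsilon_e$ are independent of $z$, and their $L^2$ norms are at most $\{2/(N-p-1)\}^{1/2}$. Minkowski's inequality gives the stated bound.

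Finally, $\tilde\lambda\hat w$ is independent of $D$, and $\mathbb ED=0$ when $b=0$. This gives unbiasedness. ∎

### Proof of Theorem 3

On $\mathcal B_\epsilon$ we have $(1-\epsilon)\Omega_0\preceq\Omega\preceq(1+\epsilon)\Omega_0$. Hence $\sigma_t^2,\sigma_e^2,R^2,\Delta$ differ from their central values by $O(\epsilon)$, uniformly in $p$. Theorem 2 then gives the attainment statement, and also Theorem 5(a).

For the lower bound, we place weak effects along unknown, slightly perturbed eigendirections of the mediator covariance. The prior uses a device of Kiefer and Schwartz (1965): take the precision matrix to be $I+\eta\eta^\top$, and let the prior cancel the normalizing constant of the likelihood. We abbreviate "locally asymptotically normal" to LAN.

**Lemma 2.** *Let $q/N\to\gamma\in(0,1)$, $\epsilon>0$ and $c<\gamma/(1-\gamma)$. There is a number $\bar f$ with $\bar f^{\,2}>c$ such that, for every finite $H$, there are priors $\pi_t$, $|t|\le H$, on vectors $\mu_\pm\in\mathbb R^q$ and matrices $0\prec\Psi\preceq I_q$ with the following properties.*

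1. *$\mu_\pm^\top\Psi^{-1}\mu_\pm=O(\sqrt N)$ surely, and $\pi_t(\|\Psi-I\|_F\le\epsilon)\to1$.*
2. *$(\mu_+^\top\Psi^{-1}\mu_+-\mu_-^\top\Psi^{-1}\mu_-)/(2\sqrt N)\to t\bar f$ in $\pi_t$-probability.*
3. *Let $G$ have $N$ independent normal rows with covariance $\Psi$ and means $\mu_+,\mu_-,0,\dots,0$. Its marginal laws $Q_t$ under $\pi_t$ are LAN in $t$ with information $1$.*

*Proof.* **Step 1: a spectral approximation.** For a standard normal $N\times q$ matrix $G$, the empirical spectral distribution of $GG^\top/N$ converges to a compactly supported law $\varrho$. It has mass $1-\gamma$ at zero, and the rest is $\gamma$ times the Marchenko–Pastur law (Bai and Silverstein, 2010, Chapter 3).

For $\nu>0$, put $f_\nu(y)=y/(y+\nu)$ and $j(\nu)=\int f_\nu\,d\varrho$. The Marchenko–Pastur Stieltjes transform $m$ at $-\nu$ satisfies $m(1-\gamma+\gamma\nu m+\nu)=1$, and $j=\gamma(1-\nu m)$. Eliminating $m$ gives $j(\nu)=x(\nu)/\{1+x(\nu)\}$, where $x(\nu)$ is the unique positive root of
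$$
\gamma=\frac{x}{1+x}+\nu x. \tag{11}
$$
In particular, $x(\nu)\le1/\nu$.

Let $\nu_l=2l/\epsilon$ for $l\ge1$. Suppose $\varphi\in L^2(\varrho)$ is orthogonal to every $f_{\nu_l}$. The function $z\mapsto\int y\varphi(y)(1+zy)^{-1}d\varrho(y)$ is analytic near zero and vanishes at the points $1/\nu_l\to0$. All moments of the signed measure $y\varphi(y)\,d\varrho(y)$ therefore vanish, so $\varphi=0$ almost everywhere on $(0,\infty)$.

It follows that the indicator of $(0,\infty)$ lies in the closed span of the $f_{\nu_l}$. This indicator has mean $\gamma$ and variance $\gamma(1-\gamma)$. We can thus choose a finite sum $f=\sum_{l\le J}c_lf_{\nu_l}$ with
$$
\operatorname{Var}_\varrho f=1,\qquad \bar f:=\int f\,d\varrho,\qquad \bar f^{\,2}>c .
$$

**Step 2: the priors.** Fix $K>H\max_l|c_l|$. Let $\eta\in\mathbb R^{q\times2J}$ have columns indexed by $(l,\pm)$, and let $\mathsf D$ be the diagonal matrix with entry $\nu_l$ at $(l,\pm)$. Let $d_\pm\in\mathbb R^{2J}$ have entries $N^{1/4}(K\pm tc_l)^{1/2}$ at $(l,\pm)$ and zero at $(l,\mp)$. Put
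$$
\Xi=\eta^\top\eta,\qquad\Psi=(I+\eta\eta^\top)^{-1},\qquad\mu_\pm=\Psi\eta d_\pm .
$$
Then
$$
\mu_\pm^\top\Psi^{-1}\mu_\pm=d_\pm^\top\Xi(I+\Xi)^{-1}d_\pm\le2JK\sqrt N. \tag{12}
$$
Give $\eta$ the proper prior density
$$
\pi_t(\eta)\propto\det(I+\Xi)^{-N/2}\exp\Big\{\frac12\sum_\pm\mu_\pm^\top\Psi^{-1}\mu_\pm-\frac N2\operatorname{tr}(\mathsf D\Xi)\Big\}.
$$
The induced density of $\Xi$ has the extra Jacobian factor $(\det\Xi)^{(q-2J-1)/2}$. By (12), it is proportional to $\exp\{N\mathcal F_{\gamma_N}(\Xi)/2+O(\sqrt N)\}$, uniformly in $\Xi$, where $\gamma_N=(q-2J-1)/N\to\gamma$ and
$$
\mathcal F_\gamma(\Xi)=\gamma\log\det\Xi-\log\det(I+\Xi)-\operatorname{tr}(\mathsf D\Xi).
$$
This function tends to $-\infty$ at the boundary of the positive definite cone, and at least linearly at infinity, uniformly for $\gamma_N$ near $\gamma$.

A critical point satisfies $\gamma\Xi^{-1}-(I+\Xi)^{-1}=\mathsf D$. Each eigenvector of $\Xi$ is then an eigenvector of $\mathsf D$, with eigenvalues related by (11). The unique maximizer is therefore the diagonal matrix $x(\mathsf D)$. Since $J$ is fixed, Laplace's method gives $\Xi\to x(\mathsf D)$ in probability.

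Now $\|\Psi-I\|_F\le\|\Xi\|_F$ and $\|x(\mathsf D)\|_F^2\le2\sum_l\nu_l^{-2}<\epsilon^2$. Together with (12), this proves property 1. Also by (12), the limit in property 2 is $t\sum_lc_lj(\nu_l)=t\bar f$.

**Step 3: the marginal likelihood.** Write $G_\pm$ for the first two rows of $G$, viewed as column vectors. Relative to the standard normal law, the density of $G$ given $\eta$ is
$$
\det(I+\Xi)^{N/2}\exp\Big\{-\frac12\|G\eta\|_F^2+\sum_\pm G_\pm^\top\eta d_\pm-\frac12\sum_\pm\mu_\pm^\top\Psi^{-1}\mu_\pm\Big\}.
$$
Its product with $\pi_t$ is a Gaussian function of the columns of $\eta$. Integration shows that the density of $Q_t$ is proportional to
$$
\prod_l\det(G^\top G+N\nu_lI)^{-1}\,
\exp\Big\{\frac{\sqrt N}2\sum_{l,\pm}(K\pm tc_l)\,G_\pm^\top(G^\top G+N\nu_lI)^{-1}G_\pm\Big\}.
$$
Note that $G(G^\top G+N\nu I)^{-1}G^\top=f_\nu(GG^\top/N)$. For bounded continuous $\varphi$, define
$$
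Z_i(\varphi)=\sqrt N\Big\{[\varphi(GG^\top/N)]_{ii}-N^{-1}\operatorname{tr}\varphi(GG^\top/N)\Big\}.
$$
With $f_*=\sum_{l\le J}f_{\nu_l}$, put
$$
S=\tfrac12\{Z_1(f)-Z_2(f)\},\qquad S_*=\tfrac12\{Z_1(f_*)+Z_2(f_*)\}.
$$
The density of $Q_t$ is then proportional to $e^{KS_*+tS}$ times a function of the spectrum that does not involve $t$. Hence
$$
\frac{dQ_t}{dQ_0}=\frac{e^{tS}}{\mathbb E_{Q_0}e^{tS}},\qquad
\mathbb E_{Q_0}(e^{tS}\mid\text{spectrum})=\frac{\mathbb E_{\rm Haar}\,e^{KS_*+tS}}{\mathbb E_{\rm Haar}\,e^{KS_*}}, \tag{13}
$$
where $\mathbb E_{\rm Haar}$ averages over uniformly distributed eigenvectors. The second identity holds for every real $t$.

**Step 4: local asymptotic normality.** Under Haar measure, $Z_i(\varphi)$ is a centred function of a uniform unit vector, with Lipschitz constant $O(\sqrt N\|\varphi\|_\infty)$. By concentration on the sphere, it is sub-Gaussian uniformly in $N$ and in the spectrum. The last ratio in (13) is therefore uniformly bounded, its denominator being at least $1$ by Jensen's inequality.

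Take any sequence of spectra $(y_1,\dots,y_N)$ whose empirical laws tend to $\varrho$. Represent the first two rows of the Haar matrix by Gram–Schmidt applied to independent standard normal vectors $g_1,g_2$. Then
$$
Z_i(\varphi)=N^{-1/2}\sum_r\Big\{\varphi(y_r)-N^{-1}\sum_{r'}\varphi(y_{r'})\Big\}(g_{ir}^2-1)+o_p(1),\qquad i=1,2.
$$
By Lyapunov's theorem, $(S,S_*)$ converges to a pair of independent centred normals, the first with variance $\operatorname{Var}_\varrho f=1$. By uniform integrability, the ratio in (13) tends to $e^{t^2/2}$.

Under $Q_0$, the matrix $G$ can be represented as a standard normal matrix plus a matrix of rank at most $2J+2$. Such a perturbation changes the empirical spectral distribution function of $GG^\top/N$ by $O(1/N)$. That distribution therefore still converges to $\varrho$ in probability. Bounded convergence gives $\mathbb E_{Q_0}e^{tS}\to e^{t^2/2}$ for all real $t$. Thus $S\to_dN(0,1)$ under $Q_0$, and (13) proves property 3. ∎

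**Lemma 3.** *Let $\Phi_N$ consist of those $\phi$ for which $(\theta_0,\phi)\in\mathcal B_{\epsilon/2}$ and $(R^2,\sigma_t^2)$ lies within $N^{-1/4}$ of its central value. If $\theta=\theta_0$ is known and the sample size is $N\{1+o(1)\}$, then*
$$
\liminf_N\ \inf_{\hat\tau}\ \sup_{\Phi_N}N\,\mathbb E(\hat\tau-\tau)^2\ge V_0 .
$$

*Proof.* We use the Hájek–Le Cam minimax theorem in the following form (see Le Cam, 1986; van der Vaart, 1998, Chapters 8–9). Let $\mathcal I\succ0$, let $g$ be a vector, and let $c<g^\top\mathcal I^{-1}g$. There are a finite set $\mathcal H\ni0$ and $L<\infty$ such that, in any sequence of experiments indexed by $\mathcal H$ that is LAN with information $\mathcal I$, all estimators satisfy
$$
\liminf_N\ \max_{h\in\mathcal H}\mathbb E_h\min\{(\hat g-g^\top h)^2,L\}\ge c. \tag{14}
$$

Since $\theta$ is known, it suffices to treat the NDE. We write $N$ for the sample size and rotate so that $a$ is the vector of ones. Invertible linear transformations of the mediators preserve the effects and the neighbourhoods. We may thus take $\Sigma_0=I$, with $\alpha_0,\beta_0$ fixed and supported on the first $d\le2$ mediators. Call this block $M_1$.

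For $(M_1,Y)$, keep $\theta,\Sigma,\sigma_e^2$ fixed and set
$$
\alpha_1=\alpha_0+\dot\alpha/\sqrt N,\qquad\beta_1=\beta_0+\dot\beta/\sqrt N,\qquad\beta_{a1}=\theta_0-\alpha_1^\top\beta_1 .
$$
This is a regular i.i.d. model. It is LAN with information $\operatorname{diag}(I+\beta_0\beta_0^\top/\sigma_e^2,\ I/\sigma_e^2)$, and its information bound for $\beta_{a1}$ is $\sigma_e^2(R^2+\Delta)$. Taking all other mediators to be independent noise and applying (14) settles the case $\gamma=0$.

Otherwise, fix $0<\gamma'<\min(\gamma,1)$ and put $q=\lfloor\gamma'N\rfloor$. Apply Lemma 2 with $\gamma'$ and $\epsilon/4$. Define the observable vectors
$$
u=\frac{(1+\Delta)a-M_1\alpha_0}{\sqrt{1+\Delta}},\qquad
v=\frac{Y-a\beta_{a0}-M_1\beta_0}{\sigma_e},
$$
and put $X=(u+v,\ u-v)/\sqrt2$. For each fixed $(\dot\alpha,\dot\beta)$, we have $X^\top X/N=I_2+O_p(N^{-1/2})$.

Draw $(\mu_\pm,\Psi)$ from $\pi_t$, and generate a second block of $q$ mediators by
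$$
M_2=N^{-1/2}X(\mu_+,\mu_-)^\top+F_2=ug_u^\top+vg_v^\top+F_2. \tag{15}
$$
Here $F_2$ has independent $N(0,\Psi)$ rows and is independent of $(M_1,Y)$, and
$$
g_u=(\mu_++\mu_-)/\sqrt{2N},\qquad g_v=(\mu_+-\mu_-)/\sqrt{2N}.
$$
Any remaining mediators are independent standard normal noise.

Given the prior draw, the rows of $(M,Y)$ are normal with mean linear in $a$, so their law belongs to the model. The TE is still $\theta_0$. Write $H_{ij}=g_i^\top\Psi^{-1}g_j$ for $i,j\in\{u,v\}$, so that $H_{ij}=O(N^{-1/2})$. Completing the square in the conditional density of $v$ given $(M_1,M_2)$ shows that the new outcome error variance is $\sigma_e^2/(1+H_{vv})$, and that
$$
\mathrm{NDE}-\beta_{a0}=\frac{\beta_{a1}-\beta_{a0}-\sigma_e\sqrt{1+\Delta}\,H_{uv}}{1+H_{vv}} .
$$
In particular, $R^2$ and $\sigma_t^2$ move by $O(N^{-1/2})$. Also $\|g_u\|+\|g_v\|=O(N^{-1/4})$. Property 1 therefore places the parameter in $\Phi_N$ with probability tending to one. With $h=(\dot\alpha,\dot\beta,t)$, property 2 gives
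$$
\sqrt N(\mathrm{NDE}-\beta_{a0})\to_p-\beta_0^\top\dot\alpha-\alpha_0^\top\dot\beta-\sigma_e\sqrt{1+\Delta}\,\bar f\,t=:g^\top h. \tag{16}
$$

Now replace $X$ in (15) by $\tilde X=\sqrt NX(X^\top X)^{-1/2}$. Since $\|X-\tilde X\|_F=O_p(1)$, the Kullback–Leibler divergence between the two conditional laws of $M_2$ is at most
$$
\frac{\|X-\tilde X\|_F^2}{2N}\sum_\pm\mu_\pm^\top\Psi^{-1}\mu_\pm=O_p(N^{-1/2}).
$$
By Pinsker's inequality and bounded convergence, the joint laws differ by $o(1)$ in total variation for each $h$.

In the modified experiment, rotate $M_2$ by an orthogonal matrix that sends the columns of $\tilde X/\sqrt N$ to the first two coordinate vectors. The rotated block has law $Q_t$ and is independent of $(M_1,Y)$. By property 3, the modified experiment is LAN in $h$ with block diagonal information $\mathcal I$, and
$$
g^\top\mathcal I^{-1}g=\sigma_e^2\{R^2+\Delta+(1+\Delta)\bar f^{\,2}\}.
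$$
Neither $g$ nor $\mathcal I$ depends on the constant $H$ of Lemma 2. We may therefore choose $\mathcal H$ in (14) first, and then take $H$ large enough to cover it. The loss in (14) is bounded and uniformly continuous. So the total variation error, the error in (16) and the prior mass outside $\Phi_N$ each contribute $o(1)$.

The lower limit in the lemma is thus at least $g^\top\mathcal I^{-1}g$. Let the constant $c$ of Lemma 2 increase to $\gamma'/(1-\gamma')$, and then let $\gamma'\uparrow\min(\gamma,1)$. The resulting bound is $V_0$. ∎

To finish the proof of Theorem 3, note that $k^\top\Sigma^{-1}k=R^2/\sigma_t^2$. Hence $\|\Sigma_0^{-1/2}k\|$ is uniformly bounded on the sets $\Phi_N$ of Lemma 3. For a short enough fixed interval $\Theta$ around $\theta_0$, we therefore have $\Theta\times\Phi_N\subset\mathcal B_\epsilon$. These sets satisfy the assumptions of Theorem 1, and Lemma 3 gives $\liminf\mathcal K_N^+\ge V_0$. Inequality (8) now yields, for every estimator sequence and every finitely supported $\Pi$,
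$$
\liminf_N\int\sup_{\mathcal B_\epsilon}N\,\mathbb E_b(\hat\tau-\tau)^2\,d\Pi(b)\ \ge\ V_0+\lambda^2\inf_\delta\int T_\delta\,d\Pi. \tag{17}
$$
Take $\Pi$ to be the point mass at zero. ∎

### Proof of Theorem 4

In the original coordinates, put
$$
\xi_1=\frac{a^\top E\beta}{\sqrt N},\qquad \xi_2=\frac{a^\top e}{\sqrt N},\qquad \xi_3=\sqrt N\Big(\frac aN-\frac{\tilde a}{\|\tilde a\|^2}\Big)^{\!\top}e .
$$
The partitioned least squares formulas give
$$
\sqrt N(\hat\theta-\theta)=\xi_1+\xi_2,\qquad U=(1-R^2)\xi_1-R^2\xi_2+\xi_3 .
$$
Because $a^\top\tilde a=\|\tilde a\|^2$, the weight vector of $\xi_3$ is orthogonal to $a$ and has squared norm $N/\|\tilde a\|^2-1$. In the normal model this norm equals $N\hat\alpha^\top W_{mm}^{-1}\hat\alpha$, which is distributed as a ratio $\chi^2_p(N\Delta)/\chi^2_{N-p}$ of independent variables. It converges in probability to $(\Delta+\gamma)/(1-\gamma)$, which identifies $\omega$.

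Apply the Lindeberg theorem to $(\xi_2,\xi_3)$ conditionally on $E$, and then to $\xi_1$. For normal errors these distributions are exactly normal. In either case, $(\xi_1,\xi_2,\xi_3)$ converges to independent centred normals with variances $R^2\sigma_t^2$, $\sigma_e^2$ and $\sigma_e^2(\omega-1)$. Hence $U$, $\sqrt N(\hat\theta-\theta)$ and $\sqrt N(\hat\theta_E-\theta)$ converge jointly to independent centred normals with variances $V_0$, $\sigma_t^2$ and $\kappa$.

If $P$ is an orthogonal projection of rank $r$ and $y$ has centred i.i.d. entries with bounded fourth moment, then $\operatorname{Var}(y^\top Py)=O(r)$. Apply this to $E\beta+e$, and conditionally on $E$ to $e$. It follows that $\hat\sigma_t^2$ and $\hat\sigma_e^2$ are consistent. Therefore
$$
\tilde R^2\to_pR^2,\qquad \hat V\to_pV,\qquad 1-\hat R^2\to_p(1-\gamma)(1-R^2).
$$

In (4) we have $x=O_p(1/N)$, and the NIE is bounded. Each of the three estimators thus equals $\hat\tau^U+c(\hat\theta_E-\hat\theta)+o_p(N^{-1/2})$, with $c=w\lambda$, $0$ and $\lambda_*$ respectively. By (10), its limiting variance is
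$$
V_0+(\lambda-c)^2\sigma_t^2+c^2\kappa=V+s^2(c-w\lambda)^2. \qquad ∎
$$

### Proof of Theorem 5

Part (a) was proved with Theorem 3. For (b), let $\epsilon\downarrow0$ in (17). If $\lambda=0$, point masses give the result. Otherwise define $r_*(b)$ by
$$
\mathcal R(b;\hat\tau)=V_0+\lambda^2\sigma_t^2\{1-w+w\,r_*(b)\}.
$$
Then, for every finitely supported $\Pi$,
$$
\int r_*\,d\Pi\ \ge\ \inf_\delta\int r_\delta(b/s)\,d\Pi(b). \tag{18}
$$
We may assume that $r_*(b_0)<\infty$ for some $b_0$. For $\epsilon'>0$ and a finite set $\mathcal S\ni b_0$ on which $r_*$ is finite, let
$$
\mathcal D_{\mathcal S,\epsilon'}=\{\delta:\ r_\delta(b/s)\le r_*(b)+\epsilon'\text{ for all }b\in\mathcal S\}.
$$
This set is nonempty. Indeed, the vectors in $\mathbb R^{\mathcal S}$ that dominate some risk vector $(r_\delta(b/s))_{b\in\mathcal S}$ form a nonempty convex set. If it missed the open orthant below $r_*+\epsilon'$, a separating hyperplane would give a prior on $\mathcal S$ whose Bayes risk is at least $\int r_*\,d\Pi+\epsilon'$. This contradicts (18).

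As a subset of $L^2\{N(b_0/s,1)\}$, each $\mathcal D_{\mathcal S,\epsilon'}$ is convex and bounded, and it is closed by Fatou's lemma. It is therefore weakly compact. These sets have the finite intersection property, so some $\delta$ belongs to all of them. That $\delta$ satisfies (b). ∎
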